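# A short proof of the linear conjugator bound for mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masur–Minsky and Tao proved that conjugate mapping classes have a conjugator of linearly bounded word length. We give a short proof of the full theorem. The finite-order case, which was the main difficulty, comes down to one extremal choice: among the circumcentres of an orbit in a curve graph, take those that meet the orbit least. The proof also bounds each subsurface projection of the conjugator separately.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type without boundary. Let $\mathrm{Mod}(S)$ be its group of orientation-preserving mapping classes, and $\mathrm{PMod}(S)$ the subgroup fixing each puncture.

**Theorem 1** (Masur–Minsky, Tao). *For every finite generating set of $\mathrm{Mod}(S)$ there is a constant $K$ such that any two conjugate elements $f,g$ satisfy $g=\omega^{-1}f\omega$ for some $\omega$ with*
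$$|\omega|\le K(|f|+|g|).$$

As Tao observed, this solves the conjugacy problem in exponential time.

Write $\xi(S)=3\,\mathrm{genus}(S)-3+\#\{\text{punctures}\}$. We assume $\xi(S)\ge1$. In the remaining cases $\mathrm{Mod}(S)$ is finite or is isomorphic to the mapping class group of the once-punctured torus.

### Previous work

Masur and Minsky [MM2, Theorem 7.2] proved the pseudo-Anosov case using hierarchies. Tao [T] proved the remaining cases. Her finite-order argument uses slices and time order in hierarchies to repair an almost-fixed marking in several rounds, and her reducible case depends on it. Durham [D] extended this argument to finite subgroups.

Behrstock and Druţu [BD] gave a unified proof for elements of infinite order. Abbott and Behrstock [AB] treated Morse elements of hierarchically hyperbolic groups and, under further hypotheses, powers of infinite-order elements. The finite-order case can also be extracted from substantial general machinery: hull retractions [BKMM], stable cubulations and barycentres [DMS], or coarsely injective metrics [HHP]. See [BRS] for a recent survey.

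### What is new

The contribution is the proof. It passes through the following estimate, which I have not found in the literature. Here $d_Y$ denotes the diameter of the projection to the curve graph of $Y$.

**Theorem 2.** *There are constants $N,C$, depending only on $S$, with the following property. For every $f\in\mathrm{Mod}(S)$ and all markings $x,y$, some $z$ commuting with $f$ satisfies*
$$d_Y(x,zy)\le 2D_Y(x)+2D_Y(zy)+C\qquad\text{for every domain }Y,$$
*where $D_Y(x)=d_Y(x,fx,\dots,f^{2N}x)$.*

Summing over $Y$ gives Theorem 1. The proof has three parts.

- For finite order, an almost-fixed marking is built directly from curves that minimize an intersection number (§3).
- For pseudo-Anosov pieces, the triangle inequality replaces the construction and comparison of axes (§4).
- The pieces are glued by solving one linear equation in a group of Dehn twists (§5).

The main inputs are the Nielsen–Thurston normal form and the basic Masur–Minsky theorems stated in §2, which Tao's proof also uses. Beyond those statements we use no hierarchies, tight geodesics, acylindricity, consistency theorem or cube complexes. We quote no fixed-point theorem, no case of Theorem 1 and no result of [T].

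Several ideas are borrowed. Lemma 3 adapts Leininger's proof of Behrstock's inequality [B], recorded in [Man]. Lemma 4 is the usual procedure for projecting a marking to a subsurface [B]. Minimizing a sum over an orbit is in the spirit of Kerckhoff [K]. The finiteness argument in Corollary 6 is the standard one for CAT(0) groups [BH], also used in [T]. Step 1 of §5 reproves an observation that Tao makes using hierarchies.

## 2. Background

We write $O(1)$ for a quantity bounded in terms of the topological type of $S$. There are finitely many types of subsurface, so the constants below can be chosen to work for subsurfaces too.

*Curves* are isotopy classes of essential, non-peripheral simple closed curves. A *domain* $Y$ is an annulus about a curve, or a connected essential subsurface with $\xi\ge1$, possibly $S$. We write $\partial Y$ for its set of boundary curves; for an annulus this is the core.

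Each domain has a curve graph $\mathcal C(Y)$, with metric $\operatorname{dist}$, and a subsurface projection $\pi_Y$ [MM2, §2]. A curve or set of curves *cuts* $Y$ if its projection is nonempty. We write $d_Y(A,B,\dots)$ for the diameter of $\pi_Y(A)\cup\pi_Y(B)\cup\cdots$. The triangle inequality holds whenever the middle term cuts $Y$.

A non-annular domain $W$ is also regarded as a punctured surface. We write $Y\subseteq W$ if $Y$ is a domain of that surface, which excludes annuli about $\partial W$. For curves in $W$, computing $d_Y$ in $W$ or in $S$ gives the same answer up to $O(1)$.

A *marking* is a complete clean marking [MM2, §2.5]: a pants decomposition with a transversal curve for each pants curve. We project all of its curves, which changes the distances of [MM2] by $O(1)$. A marking $x$ cuts every domain. The number $i(x,\alpha)=\sum_{\beta\in x}i(\beta,\alpha)$ is positive, and each value is taken by only finitely many curves $\alpha$. Markings are the vertices of a connected, locally finite graph with metric $d$, on which $\mathrm{Mod}(S)$ acts properly with finitely many orbits.

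We use the following standard facts.

**(P1) Projections** [MM2, §2; BKMM, §2]. If $a$ is a multicurve or a marking, then $d_Y(a)=O(1)$. If $Y\subseteq W$ and $u\in\pi_W(\alpha)$ cuts $Y$, then $\alpha$ cuts $Y$ and $d_Y(u,\alpha)=O(1)$.

**(P2) Hyperbolicity** [MM1, Theorem 1.1 and Proposition 4.6]. There is an integer $\delta$ such that geodesic triangles in every $\mathcal C(Y)$ are $\delta$-thin, measured between vertices. There is $c>0$ such that every pseudo-Anosov class of a domain $W$ has stable translation length at least $c$ on $\mathcal C(W)$. The low-complexity cases are classical.

**(P3) Bounded geodesic image** [MM2, Theorem 3.1, combined with (P1)]. There is $M$ with the following property. Let $Y\subsetneq W$, and let $a,b$ be curves or markings with $d_Y(a,b)>M$. Then every geodesic in $\mathcal C(W)$ from a vertex of $\pi_W(a)$ to a vertex of $\pi_W(b)$ has a vertex that does not cut $Y$.

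Note that a vertex of $\mathcal C(W)$ not cutting $Y$ is within distance $1$ of each curve of $\partial Y$ that is essential in $W$.

**(P4) Twisting** (see [MM2, §2.4]). If $Y$ is an annulus with core $\gamma$, there is a function $\mathcal C(Y)\to\mathbb Z$ preserving distances up to $O(1)$. A multitwist about a multicurve containing $\gamma$, with exponent $n$ at $\gamma$, changes this function by $n+O(1)$. So one multitwist can adjust the projections to the annuli of a multicurve independently, with error $O(1)$.

**(P5) Distance formula** [MM2, Theorem 6.12]. Put $[s]_\theta=s$ if $s\ge\theta$, and $[s]_\theta=0$ otherwise. For every sufficiently large $\theta$ there is $k$ such that all markings $x,y$ satisfy
$$k^{-1}d(x,y)-k\le\sum_Y[d_Y(x,y)]_\theta\le k\,d(x,y)+k.$$
In particular, $d(x,y)=O(1)$ if and only if $\sup_Yd_Y(x,y)=O(1)$.

**(P6) Normal form** [BLM; I; FM, Corollary 13.3 and Proposition 3.20]. There is $N_0=N_0(S)$ such that every $f$ preserves a possibly empty multicurve $\sigma$ with the following properties. Call the components of $S\setminus\sigma$ *pieces*. For each positive multiple $N$ of $N_0$, the class $h=f^N$ preserves each piece and each curve of $\sigma$, and is a commuting product
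$$h=t_0\prod_W h_W .$$
Here $t_0$ is a multitwist about $\sigma$, the product runs over some of the pieces, and $h_W$ is supported in $W$ and is pseudo-Anosov there. Each curve of $\sigma$ bounds one of these *pseudo-Anosov pieces* or has nonzero exponent in $t_0$.

The restriction homomorphism $\rho:\operatorname{Stab}(\sigma)\to\mathrm{Mod}(S\setminus\sigma)$ has as its kernel the group $\mathbb Z^\sigma$ of multitwists about $\sigma$.

### Two elementary lemmas

**Lemma 3.** *There is $B\ge M$, depending only on $S$, such that for every marking $x$, domain $Y$, curve $\alpha$ cutting $Y$, and $\gamma\in\partial Y$,*
$$d_Y(x,\alpha)>B\quad\Longrightarrow\quad i(x,\gamma)<\tfrac12\,i(x,\alpha).$$

*Proof.* Realize all curves as geodesics in a complete hyperbolic metric of finite area. If $Y$ is not an annulus, a *strand* of a curve is a component of its intersection with the interior of $Y$. If $Y$ is an annulus, a strand is a lift that crosses the core of the annular cover.

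Two strands crossing at most four times give vertices of $\mathcal C(Y)$ at distance $O(1)$. Fix a strand $a$ of $\alpha$. By (P1), if $B$ is large then every strand of $x$ crosses $a$ at least five times.

If $Y$ is not an annulus, each crossing of $x$ with $\gamma$ is an end of a strand. So $x$ has at least $i(x,\gamma)/2$ strands, and $i(x,\alpha)\ge\frac52\,i(x,\gamma)$.

If $Y$ is an annulus, $x$ has exactly $i(x,\gamma)$ strands, but we must count crossings in $S$ rather than in the cover. Let $\lambda$ be the length of $\gamma$, and use Fermi coordinates $(r,t)$ on the cover, with $t$ taken modulo $\lambda$. By the collar lemma, $U=\{|r|<w\}$ embeds in $S$, where $\sinh w\,\sinh(\lambda/2)=1$.

A strand has an equation $\sinh(t-t_0)=k\tanh r$. On each of its two ends outside $U$, the coordinate $t$ therefore varies by at most $\log\coth w=\log\cosh(\lambda/2)<\lambda/2$. Geodesics bound no bigons, so between two crossings of two strands the difference of their $t$-coordinates changes by at least $\lambda$. Thus two strands cross at most twice outside $U$, and $i(x,\alpha)\ge3\,i(x,\gamma)$. ∎

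**Lemma 4.** *Let $W$ be a non-annular domain, and let $\Gamma$ be a set of curves in $S$ with $d_Y(\Gamma)\le k$ for all $Y\subseteq W$. Then $W$ has a marking $m$ with $d_Y(m,\Gamma)\le k+O(1)$ for all $Y\subseteq W$.*

*Proof.* Build a pants decomposition of $W$ one curve at a time. Choose $\alpha_j$ in a component $W_j$ of $W\setminus(\alpha_1\cup\dots\cup\alpha_{j-1})$ that is not a pair of pants, and take $\alpha_j\in\pi_{W_j}(\Gamma)$ if this set is nonempty. Add transversals. By (P4), after a multitwist the conclusion holds for the annuli about the $\alpha_j$.

Let $Y\subseteq W$ be any other domain cut by $\Gamma$, and let $\alpha_j$ be the first pants curve that cuts it. Then $Y\subseteq W_j$, so $\alpha_j\in\pi_{W_j}(\Gamma)$, and (P1) gives the bound. ∎

## 3. Finite order

**Proposition 5.** *Let $F\le\mathrm{Mod}(S)$ be finite and let $x$ be a marking. There is a marking $m$ such that, for every domain $Y$,*
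$$d_Y(Fm)=O(1)\qquad\text{and}\qquad d_Y(m,x)\le d_Y(Fx)+O(1).$$

*Proof.* For a domain $W$, call a vertex of $\mathcal C(W)$ *central* if it minimizes the maximum distance to the points of $\pi_W(Fx)$. This minimum is at most $d_W(Fx)$. Two central vertices are at distance at most $4\delta+1$, since otherwise thin triangles show that a vertex halfway between them does better.

Put
$$\ell(\alpha)=\sum_{x'\in Fx}i(x',\alpha).$$
For non-annular $W$, let $A(W)$ be the set of central vertices of $\mathcal C(W)$ on which $\ell$ is least. It is finite and nonempty, and $A(\varphi W)=\varphi A(W)$ for $\varphi\in F$.

**Claim.** *If $Y\subsetneq W$ and $\alpha,\beta\in A(W)$ both cut $Y$, then some $x'\in Fx$ has $d_Y(x',\alpha)\le B$ and $d_Y(x',\beta)\le B$.*

Suppose not. Then each $x'\in Fx$ has $d_Y(x',\alpha')>B$ for some $\alpha'\in\{\alpha,\beta\}$ depending on $x'$. Choose $\gamma\in\partial Y$ essential in $W$. Summing Lemma 3 over $Fx$ gives
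$$\ell(\gamma)<\tfrac12\big(\ell(\alpha)+\ell(\beta)\big)=\ell(\alpha).$$
Now let $u\in\pi_W(x')$. By (P3), a geodesic from $u$ to $\alpha'$ has a vertex $v$ that does not cut $Y$. Since $v\ne\alpha'$,
$$\operatorname{dist}(u,\gamma)\le\operatorname{dist}(u,v)+1\le\operatorname{dist}(u,\alpha').$$
This holds for every $x'$ and $u$, so $\gamma$ is central. That contradicts the minimality of $\ell(\alpha)$ and proves the claim.

Consequently, whenever $A(W)$ cuts a domain $Y\subseteq W$,
$$d_Y(A(W))=O(1),\qquad d_Y(A(W),x)\le d_Y(Fx)+O(1).\tag{1}$$
For $Y\subsetneq W$ this follows from the claim, which allows $\alpha=\beta$. For $Y=W$ it follows from centrality.

We now repeat the same choice in the complement. Start with $\Gamma_0=\emptyset$. Given $\Gamma_j$, let $\mathcal W_j$ be the set of maximal non-annular domains not cut by $\Gamma_j$. These are components of the complement of the subsurface filled by $\Gamma_j$, so they are pairwise disjoint. Put
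$$\Gamma_{j+1}=\Gamma_j\cup\bigcup_{W\in\mathcal W_j}A(W).$$
Each member of $\mathcal W_{j+1}$ is properly contained in a member of $\mathcal W_j$. The process therefore ends with a finite $F$-invariant set $\Gamma$ that cuts every non-annular domain. Curves of $\Gamma$ coming from different sets $A(W)$ are disjoint.

Suppose $\Gamma$ cuts $Y$. Take the least $j$ for which $A(W)$ cuts $Y$ for some $W\in\mathcal W_j$. Since $\Gamma_j$ does not cut $Y$, we have $Y\subseteq W$. The other curves of $\Gamma$ are disjoint from $A(W)$, so by (P1) the bounds (1) hold with $\Gamma$ in place of $A(W)$.

Define $c_Y\subseteq\mathcal C(Y)$ to be $\pi_Y(\Gamma)$ if $\Gamma$ cuts $Y$, and the set of central vertices otherwise. The family $(c_Y)$ is $F$-equivariant. Each $c_Y$ has diameter $O(1)$ and lies within $d_Y(Fx)+O(1)$ of $\pi_Y(x)$.

Lemma 4 gives a marking $m$ with $d_Y(m,\Gamma)=O(1)$ for all $Y$. The domains not cut by $\Gamma$ are annuli. Their cores are pairwise disjoint, because two crossing cores would fill a non-annular domain not cut by $\Gamma$. Using (P4), twist $m$ about these cores so that it projects within $O(1)$ of $c_Y$ in each such annulus $Y$. The twist fixes $\Gamma$, so it preserves the bound on $\sup_Y d_Y(m,\Gamma)$.

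Now $\pi_Y(m)$ lies within $O(1)$ of $c_Y$ for every $Y$. By equivariance, so does $\pi_Y(\varphi m)$ for every $\varphi\in F$. Both conclusions follow. ∎

**Corollary 6.** *Let $\varphi\in\mathrm{Mod}(S)$ generate a finite group $F$, and let $x,y$ be markings. Some $\zeta\in\mathrm{PMod}(S)$ commuting with $\varphi$ satisfies*
$$d_Y(x,\zeta y)\le d_Y(Fx)+d_Y(F\zeta y)+O(1)\qquad\text{for every }Y.$$

*Proof.* Apply Proposition 5 to $x$ and to $y$, obtaining $m$ and $m'$. By (P5), $\varphi$ moves both by $O(1)$. Fix a base marking $\mu$, once for the surface. Choose $a,b\in\mathrm{PMod}(S)$ with $d(a\mu,m)=O(1)$ and $d(b\mu,m')=O(1)$.

The elements $a^{-1}\varphi a$ and $b^{-1}\varphi b$ move $\mu$ by $O(1)$, so they lie in a finite set independent of $\varphi,x,y$. For each pair in that set that is conjugate under $\mathrm{PMod}(S)$, fix one conjugator in $\mathrm{PMod}(S)$. Then
$$a^{-1}\varphi a=u\,(b^{-1}\varphi b)\,u^{-1}$$
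for some $u$ in this fixed finite list.

The element $\zeta=aub^{-1}$ commutes with $\varphi$, and $d(m,\zeta m')\le d(\mu,u\mu)+O(1)=O(1)$. Apply the triangle inequality for $d_Y$ along $x,\ m,\ \zeta m',\ \zeta y$. ∎

## 4. Pseudo-Anosov pieces

**Lemma 7.** *Suppose $h\in\mathrm{Mod}(S)$ preserves a non-annular domain $W$ and moves every vertex of $\mathcal C(W)$ by at least $4\delta+6$. Let $x,y$ be markings of $S$. Suppose $u\in\pi_W(x)$ and $v\in\pi_W(y)$ satisfy $\operatorname{dist}(u,v)\le\operatorname{dist}(u,h^{\pm1}v)$ for both signs. Then*
$$d_Y(x,y)\le d_Y(x,hx)+d_Y(y,hy)+O(1)\qquad\text{for all }Y\subseteq W.$$

*Proof.* Let $I$ be a geodesic from $u$ to $v$. Take vertices $p,q\in I$ and put $r=\operatorname{dist}(p,hq)$. Then
$$\operatorname{dist}(u,v)\le\operatorname{dist}(u,hv)\le\operatorname{dist}(u,p)+r+\operatorname{dist}(q,v),$$
$$\operatorname{dist}(u,v)\le\operatorname{dist}(hu,v)\le\operatorname{dist}(u,q)+r+\operatorname{dist}(p,v).$$
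Since $I$ is a geodesic, these inequalities give $\operatorname{dist}(p,q)\le r$. Hence $4\delta+6\le\operatorname{dist}(q,hq)\le2r$. So $I$ and $hI$ are at distance at least $2\delta+3$.

By thinness of the quadrilateral $u,v,hv,hu$, every vertex of $I$ is then within $2\delta$ of $[u,hu]$ or of $[v,hv]$. Therefore
$$\operatorname{dist}(u,v)\le\operatorname{dist}(u,hu)+\operatorname{dist}(v,hv)+4\delta+1,$$
which settles the case $Y=W$.

If $Y\subsetneq W$, the vertices not cutting $Y$ form a set of diameter at most $2$, which cannot meet both $I$ and $hI$. By (P3), either $d_Y(x,y)\le M$ or $d_Y(hx,hy)\le M$. Each alternative gives the result. ∎

## 5. Proof of Theorem 2

Take $\sigma$ and $h=f^N$ as in (P6). Call a domain *active* if it is a pseudo-Anosov piece, or an annulus about a curve of $\sigma$ that bounds no pseudo-Anosov piece. Every curve of $\sigma$ lies in $\partial Z$ for some active $Z$.

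On the curve graph of an active annulus with core $\gamma$, the stable translation length of $f^{N_0}$ is at least $1$. Indeed, on a curve crossing $\gamma$ and no other curve of $\sigma$, it acts as a nonzero power of the twist about $\gamma$, and (P4) applies. An isometry moves every point by at least its stable translation length. By this and (P2), we can fix $N$, depending only on $S$, so that
$$h\text{ moves every vertex of }\mathcal C(Z)\text{ by at least }2B+4\delta+6\text{, for every active }Z.\tag{2}$$

Put $E_Y(x)=d_Y(x,fx,\dots,f^Nx)$. We first arrange that
$$d_Y(x,zy)\le E_Y(x)+E_Y(zy)+O(1)\tag{3}$$
for a set of domains $Y$ whose translates by $1,f,\dots,f^{N-1}$ include all domains.

**Step 1. Domains cut by $\sigma$ satisfy (3) for every $z$.**

Let $\gamma\in\sigma$ cut $Y$. It suffices to show, for every marking $x$, that
$$d_Y(x,\gamma)\le d_Y(x,hx)+O(1).\tag{4}$$
Choose an active $Z$ with $\gamma\in\partial Z$. By (2), $d_Z(x,hx)>2B$.

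Suppose some $\beta\in\partial Y$ cuts $Z$. Then $d_Z(x',\beta)>B$ for some $x'\in\{x,hx\}$, and Lemma 3 gives $i(x',\gamma)<i(x',\beta)$. If also $d_Y(x',\gamma)>B$, Lemma 3 would give the reverse inequality. So $d_Y(x',\gamma)\le B$, and (4) follows.

If no curve of $\partial Y$ cuts $Z$, then $\gamma$ is an essential curve in $Y$ and $Z\subsetneq Y$. By (P3), a geodesic from $\pi_Y(x)$ to $\pi_Y(hx)$ passes within distance $1$ of $\gamma$. Again (4) follows.

**Step 2. Choosing $z$ on the pieces.**

Choose one piece from each $f$-orbit of pieces. Let $W$ be a chosen piece, let $p=p(W)$ be its period, which divides $N$, and put $\varphi=f^p|_W\in\mathrm{Mod}(W)$. We define a mapping class $z_W$ of $S$, supported in $W$.

- If $W$ is a pair of pants, put $z_W=1$.
- If $W$ is a pseudo-Anosov piece, pick $u\in\pi_W(x)$ and $v\in\pi_W(y)$. Choose $n\in\mathbb Z$ minimizing $\operatorname{dist}(u,h^nv)$, and put $z_W=h_W^n$.
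- Otherwise $\varphi^{N/p}=1$. Lemma 4 gives markings $x_W,y_W$ of $W$ with $d_Y(x,x_W)=O(1)$ and $d_Y(y,y_W)=O(1)$ for all $Y\subseteq W$. Apply Corollary 6 in $W$ to $\varphi,x_W,y_W$. The resulting $\zeta\in\mathrm{PMod}(W)$ has a representative equal to the identity near the punctures. Extend it by the identity to obtain $z_W$.

In each case $z_W|_W$ commutes with $\varphi$. Also $z_W$ commutes with $h$, because it commutes with every factor in (P6).

Suppose $z$ commutes with $f$, preserves $W$, and has $z|_W=z_W|_W$. Then (3) holds for all $Y\subseteq W$. In the pseudo-Anosov case this is Lemma 7 for the markings $x$ and $zy$, since $h^nv=zv\in\pi_W(zy)$. In the finite-order case it is Corollary 6: for $0\le j<N/p$, the markings $\varphi^jx_W$ and $\varphi^j\zeta y_W$ project within $O(1)$ of $f^{pj}x$ and $f^{pj}zy$ in every $Y\subseteq W$.

**Step 3. Gluing.**

Put
$$z_0=\prod_{W\text{ chosen}}\ \prod_{j=0}^{p(W)-1}f^jz_Wf^{-j}.$$
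The factors are supported in distinct pieces, and each commutes with $h$. Since $z_W|_W$ commutes with $f^{p(W)}|_W$, the classes $\rho(z_0)$ and $\rho(f)$ commute. Thus
$$z_0fz_0^{-1}=tf\qquad\text{for some }t\in\mathbb Z^\sigma.$$

Write $\mathbb Z^\sigma$ additively. Conjugation by $f$ acts on it as the permutation $f_*$ of the coordinates. Taking $N$th powers gives
$$h=z_0hz_0^{-1}=(t+f_*t+\dots+f_*^{N-1}t)\,h.$$
So the coordinates of $t$ sum to zero over each $f$-orbit in $\sigma$. Taking partial sums around each orbit, we find $s\in\mathbb Z^\sigma$ with $t=f_*s-s$. Then $z_1=sz_0$ commutes with $f$, because
$$z_1fz_1^{-1}=(s+t-f_*s)\,f=f.$$

Finally, choose one curve from each $f$-orbit in $\sigma$. A multitwist $s'$ whose exponents are constant on each orbit commutes with $f$. By (P4) we can choose $s'$ so that $z=s'z_1$ satisfies $d_Y(x,zy)=O(1)$ for the annuli $Y$ about the chosen curves. This $z$ commutes with $f$ and has $\rho(z)=\rho(z_0)$, so Step 2 applies to it.

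**Step 4. Conclusion.**

Every domain is cut by $\sigma$, or lies in a piece, or is an annulus about a curve of $\sigma$. So every domain has the form $Y'=f^jY$, where $0\le j<N$ and $Y$ satisfies (3). We have
$$d_{Y'}(x,zy)\le d_{Y'}(x,f^jx)+d_Y(x,zy)+d_{Y'}(f^jzy,zy).$$
The outer terms are at most $D_{Y'}(x)$ and $D_{Y'}(zy)$. For the middle term use (3), noting that
$$E_Y(x)=d_{Y'}(f^jx,\dots,f^{j+N}x)\le D_{Y'}(x),$$
and likewise for $zy$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

Fix a marking $\mu$, and let $g=\omega_0^{-1}f\omega_0$. Apply Theorem 2 with $x=\mu$ and $y=\omega_0\mu$, and put $\omega=z\omega_0$. Since $z$ commutes with $f$, we still have $g=\omega^{-1}f\omega$.

Let $P$ consist of the pairs $(f^j\mu,f^k\mu)$ and $(f^j\omega\mu,f^k\omega\mu)$ with $0\le j,k\le2N$. It has $O(1)$ members. Since $f^j\omega\mu=\omega g^j\mu$, each $(a,b)\in P$ satisfies $d(a,b)\le K_1(|f|+|g|)$. Here and below, $K_1,K_2,K_3$ depend only on $\mu$ and the generating set.

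Theorem 2 gives
$$d_Y(\mu,\omega\mu)\le4\max_{(a,b)\in P}d_Y(a,b)+C.$$
Fix $\theta\ge C$ large enough for (P5). If the left side is at least $5\theta$, then the maximum is at least $\theta$. Hence, for every $Y$,
$$[d_Y(\mu,\omega\mu)]_{5\theta}\le5\sum_{(a,b)\in P}[d_Y(a,b)]_\theta .$$
Sum over $Y$ and apply (P5) to both sides to get $d(\mu,\omega\mu)\le K_2(|f|+|g|+1)$. By the Švarc–Milnor lemma, $|\omega|\le K_3(|f|+|g|+1)$.

If $f\ne1$, then $|f|\ge1$ and $K=2K_3$ works. If $f=1$, take $\omega=1$. ∎
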